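\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\tl}{\mathrm{TL}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Planar injective words and Fine numbers]
{A short route from planar injective words to the Fine numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyd and Hepworth showed that the Euler characteristic of the complex of
planar injective words is a Fine number up to sign, and described its top
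homology by an alternating sum and by standard Young tableaux. Their
statements about homology rest on a long proof of high-acyclicity in a
companion paper. We give short proofs of all these results, high-acyclicity
included. Bending one strand gives the Temperley-Lieb algebra an extra
operator~$U_0$, and two applications of a single identity then show that
every cycle below the top degree is a boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns a chain complex whose homology is concentrated in one
degree, and can therefore be determined by counting. The model example is the
\emph{complex of injective words} on~$n$ letters. Farmer~\cite{Farmer} proved
that it is highly acyclic, and simpler proofs were found by Kerz~\cite{Kerz}
and Gan~\cite{Gan}, among others. The rank of its top homology is the number
of derangements, and Reiner and Webb~\cite{ReinerWebb} described this homology
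as a representation of the symmetric group.

Boyd and Hepworth introduced a Temperley-Lieb analogue in~\cite{BHHomology},
where they proved it to be highly acyclic, and in~\cite{BHComb} they obtained
analogues of the results of Reiner and Webb. Our aim is to reach the same
conclusions by a much shorter argument that uses no result from either paper.

\subsection{Temperley-Lieb algebras and planar injective words}

Throughout, $R$ is a non-zero commutative ring, $v\in R^\times$,
$a=v+v^{-1}$, and~$n\geq0$. We write~$\tl_n$ for the Temperley-Lieb algebra
on~$n$ strands with loop value~$a$, and~$\triv$ for its trivial module. The
\emph{complex of planar injective words}~$W(n)$ has the form
\[
  M_0\longrightarrow M_1\longrightarrow\cdots\longrightarrow M_n,
  \qquad M_m=\tl_n\otimes_{\tl_m}\triv,
\]
with~$M_m$ in degree~$n-1-m$. The maps are given in Section~\ref{section-Wn}.
The top homology $\F_n=H_{n-1}(W(n))$ is called the \emph{Fineberg module}.

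\subsection{Results}

The \emph{Fine number}~$F_n$ counts the Dyck paths with~$2n$ steps and first
peak at even height~\cite{DeutschShapiro}. The following three statements
comprise Theorems~A, B and~C of~\cite{BHComb} and Theorem~E
of~\cite{BHHomology}.

\begin{abcthm}\label{theorem-euler}
We have $\chi(W(n))=(-1)^{n-1}F_n$. The homology of~$W(n)$ vanishes outside
degree~$n-1$, and~$\F_n$ is a stably free $R$-module of rank~$F_n$.
\end{abcthm}

If~$R$ is Noetherian then so is~$\tl_n$, and we write~$G_0(\tl_n)$ for the
Grothendieck group of its finitely generated left modules.

\begin{abcthm}\label{theorem-alternating}
If~$R$ is Noetherian, then in~$G_0(\tl_n)$ we have
\[
  [\F_n]=\sum_{m=0}^n(-1)^m[\tl_n\otimes_{\tl_m}\triv].
\]
\end{abcthm}

Let~$\lambda\vdash n$ have at most two columns. Write~$f_\lambda$ for the
number of standard Young tableaux of shape~$\lambda$ whose second column
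begins with an odd entry, where an empty second column is deemed to begin
with~$n+1$.

\begin{abcthm}\label{theorem-SYT}
Let~$R=\C$, and suppose that the multiplicative order of~$v^2$ does not lie
in $\{2,\ldots,n\}$. Then
\[
  \F_n\cong\bigoplus_\lambda V_\lambda^{\oplus f_\lambda},
\]
where~$V_\lambda$ is the irreducible $\tl_n$-module labelled by~$\lambda$.
\end{abcthm}

\subsection{Comparison with earlier proofs}

The difficult step in these results is high-acyclicity, which is needed for
every assertion about~$\F_n$. It is imported into~\cite{BHComb}
from~\cite[Section~8]{BHHomology}, and its authors describe it as perhaps the
hardest technical result of the latter paper. They filter~$W(n)$, identify the
first stage with the cone on~$W(n-1)$ and the later quotients with truncated
suspensions of~$W(n-1)$, and argue by induction on~$n$. We know of no other
proof in the literature. Subsequent work on the homology of~$\tl_n$, such
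as~\cite{Sroka,Boyde,BBRS}, uses different complexes.

We replace that argument by Lemma~\ref{lemma-cone} and
Proposition~\ref{prop-exact}, which take a few lines each and involve no
filtration and no induction on~$n$. The plan is that of Kerz~\cite{Kerz}: add
boundaries to a cycle until it omits a chosen letter, and then cone it off
using that letter. The coning step is classical, and appears in the
Temperley-Lieb setting in~\cite{BHHomology}. What we believe to be new is
that, once a strand has been bent, \emph{the coning formula also removes the
letter}, and does so in a single step.

The Euler characteristic alone was already a short count in~\cite{BHComb}. We
use the same bijection with Dyck paths, summing one diagram at a time, and
claim no new idea there. Arranged in this way, however, the count also gives
Theorem~\ref{theorem-SYT}. The iterated induction of irreducible modules
in~\cite{BHComb} is then unnecessary, and the formula holds in~$G_0(\tl_n)$
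over every Noetherian ring.

\subsection{Outline}

Section~\ref{section-TL} sets up notation and introduces~$U_0$.
Section~\ref{section-Wn} defines~$W(n)$ and proves that it is highly acyclic.
Theorems~\ref{theorem-euler} and~\ref{theorem-alternating} are proved in
Section~\ref{section-dyck}, and Theorem~\ref{theorem-SYT} in
Section~\ref{section-tableaux}.

The complex~$W(0)$ is a single copy of~$R$, and~$W(1)$ is the identity map
$R\to R$. The theorems are immediate in these cases, so from now on~$n\geq2$.

\section{Temperley-Lieb algebras}\label{section-TL}

\subsection{Definitions}

A \emph{diagram} is a non-crossing pairing of~$2n$ dots, $n$ on each of two
vertical walls, by arcs lying between the walls. The algebra $A=\tl_n$ is the
free $R$-module on the diagrams. The product~$xy$ is formed by gluing~$y$ to
the right of~$x$ and giving each closed loop the value~$a$.

We number the dots $1,\ldots,n$ going up the right wall, and then
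$n+1,\ldots,2n$ going down the left wall. The bottom left dot is also called
dot~$0$. A diagram has a \emph{cup at~$i$} if it joins dot~$i$ to dot~$i+1$.

The diagram~$U_i$ joins the $i$-th and $(i+1)$-st dots from the bottom on each
wall, and its other arcs are horizontal. It is
standard~\cite[Section~2]{RidoutStAubin} that $U_1,\ldots,U_{n-1}$
generate~$A$ and satisfy
\begin{equation}\label{eq-relations}
  U_i^2=aU_i,\qquad U_iU_{i\pm1}U_i=U_i,\qquad
  U_iU_j=U_jU_i\quad(|i-j|\geq2).
\end{equation}

\begin{defn}[The operator~$U_0$]
Slide dot~$0$ along the bottom of each diagram until it lies on the right
wall, below dot~$1$. This identifies~$A$ with the free module on the
non-crossing pairings with~$n-1$ dots on the left and dots $0,1,\ldots,n$ on
the right. Gluing now makes~$A$ a right module over the Temperley-Lieb algebra
on~$n+1$ strands, whose generators we call $U_0,U_1,\ldots,U_{n-1}$.
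\end{defn}

The last~$n-1$ of these operators are the usual right multiplications,
and~\eqref{eq-relations} holds for all~$n$ of them. The operator~$U_0$ is
$R$-linear but need not commute with left multiplication. This will not
matter, since exactness can be checked over~$R$.

\begin{lemma}\label{lemma-cups}
For $0\leq i\leq n-1$, the diagrams with a cup at~$i$ form a basis of~$AU_i$.
\end{lemma}

\begin{proof}
For any diagram~$x$, the element~$xU_i$ is a multiple of a diagram with a cup
at~$i$. Conversely, if~$x$ has a cup at~$i$, choose $j=i\pm1$ in
$\{0,\ldots,n-1\}$. Straightening a zigzag gives $xU_jU_i=x$.
\end{proof}

\subsection{Induced modules}

Put
\[
  I[k,l]=AU_k+AU_{k+1}+\cdots+AU_l,
\]
which is zero when~$k>l$. For $0\leq m\leq n$, the subalgebra~$\tl_m$ is
generated by $U_1,\ldots,U_{m-1}$, and its trivial module~$\triv\cong R$ is
its quotient by the left ideal that these elements generate. Hence
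\[
  M_m=A\otimes_{\tl_m}\triv=A/I[1,m-1].
\]
By Lemma~\ref{lemma-cups}, $M_m$ is free over~$R$ on the diagrams with no cup
at any of $1,\ldots,m-1$. This is the `black box' basis of~\cite{BHComb}.

\subsection{The braiding elements}

Fix $w\in\{v,v^{-1}\}$, so that $w^2-aw+1=0$, and put
\[
  t_i=wU_i-1\qquad(0\leq i\leq n-1).
\]
The choices of~$w$ correspond to the two conventions allowed in~\cite{BHComb}.
The braiding elements there are $s_i=\lambda+\mu U_i$ with
$(\lambda,\mu)=(-1,v)$ or~$(v^2,-v)$, and in that notation $w=-\mu/\lambda$
and $t_i=-\lambda^{-1}s_i$.

\begin{lemma}\label{lemma-slide}
If $0\leq k<i\leq m\leq n-1$, then
$AU_i\,t_kt_{k+1}\cdots t_m\subseteq AU_{i-1}$.
\end{lemma}

\begin{proof}
By~\eqref{eq-relations},
\[
  U_it_{i-1}t_i=(w^2-aw+1)U_i-wU_iU_{i-1}=-wU_iU_{i-1}.
\]
Now~$U_i$ commutes with the factors before~$t_{i-1}$, and~$U_{i-1}$ commutes
with those after~$t_i$.
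\end{proof}

\section{Planar injective words and high-acyclicity}\label{section-Wn}

\begin{defn}[The complex of planar injective words]
For $1\leq m\leq n$, the differential $M_{m-1}\to M_m$ of~$W(n)$ is induced by
right multiplication by
\[
  D_m=1+t_m+t_{m+1}t_m+\cdots+t_{n-1}\cdots t_{m+1}t_m.
\]
\end{defn}

This is the differential~$d^{n-m}$ of~\cite{BHComb}, since
$t_{m+j-1}\cdots t_m=(-1)^j\lambda^{-j}s_{m+j-1}\cdots s_m$. It is well
defined because~$D_m$ commutes with $U_0,\ldots,U_{m-2}$. Note that
\begin{equation}\label{eq-recursion}
  D_n=1,\qquad D_m=1+D_{m+1}t_m\quad(m<n).
\end{equation}

For completeness we check that~$W(n)$ is a complex, by showing that
$D_mD_{m+1}\in AU_m$. We have $D_{n-1}D_n=wU_{n-1}$, and for $m<n-1$
equation~\eqref{eq-recursion} gives
\[
  D_mD_{m+1}=D_{m+1}+D_{m+1}t_m(1+D_{m+2}t_{m+1})
  =wD_{m+1}U_m+(D_{m+1}D_{m+2})t_mt_{m+1}.
\]
So the claim for~$m$ follows from the claim for~$m+1$ by
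Lemma~\ref{lemma-slide}.

The next lemma is the coning formula. We will use it with~$k=0$ and then
with~$k=1$.

\begin{lemma}\label{lemma-cone}
Let $1\leq m\leq n-1$, let $k\in\{0,1\}$, and let~$x\in A$. If
$xD_{m+1}\in I[k+1,m]$, then $x\in AD_m+I[k,m-1]$.
\end{lemma}

\begin{proof}
Let $c=t_kt_{k+1}\cdots t_{m-1}$, with~$c=1$ if~$k=m$. Since~$c$ commutes
with~$D_{m+1}$, equation~\eqref{eq-recursion} gives
\[
  (xc)D_m=xc+(xD_{m+1})\,t_kt_{k+1}\cdots t_m.
\]
The last term lies in $I[k,m-1]$ by Lemma~\ref{lemma-slide}. Multiplying
out~$c$ shows that $xc\equiv(-1)^{m-k}x$ modulo $I[k,m-1]$.
\end{proof}

\begin{prop}\label{prop-exact}
The sequence $0\to\F_n\to M_0\to M_1\to\cdots\to M_n\to0$ is exact.
\end{prop}

\begin{proof}
By definition~$\F_n$ is the kernel of $M_0\to M_1$, and $M_{n-1}\to M_n$ is
onto because~$D_n=1$. So let $1\leq m\leq n-1$, and let~$x\in A$ represent a
cycle in~$M_m$. This means that $xD_{m+1}\in I[1,m]$.

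Lemma~\ref{lemma-cone} with~$k=0$ gives $x\in AD_m+AU_0+I[1,m-1]$. Elements
of~$AD_m$ represent boundaries, and elements of $I[1,m-1]$ represent zero.
Passing to a homologous cycle, we may therefore assume that~$x\in AU_0$.

Since~$D_{m+1}$ commutes with~$U_0$, we now have
$xD_{m+1}\in AU_0\cap I[1,m]$. By Lemma~\ref{lemma-cups}, each diagram
occurring in~$xD_{m+1}$ has a cup at~$0$ and a cup at one of $1,\ldots,m$. The
second cup cannot be at~$1$, because dot~$1$ is already joined to dot~$0$.
Hence $xD_{m+1}\in I[2,m]$.

Lemma~\ref{lemma-cone} with~$k=1$ now gives $x\in AD_m+I[1,m-1]$, so~$x$
represents a boundary.
\end{proof}

\begin{remark}[Jacobsthal elements]
The remaining result of~\cite{BHComb}, its Theorem~D, is the expansion of the
differential in monomials. We do not need it, but it is quickly recovered.
Put~$l=n-m+1$, and let $l>a_1>\cdots>a_r>0$, with~$a_1=0$ if~$r=0$. The
monomial $U_{a_1+n-l}\cdots U_{a_r+n-l}$ occurs in $t_{m+j-1}\cdots t_m$
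exactly when~$j\geq a_1$, with coefficient~$(-1)^{j-r}w^r$. Summing over
$a_1\leq j<l$ gives
\[
  D_m=\sum_{\substack{l>a_1>\cdots>a_r>0\\ l-a_1\text{ odd}}}
  (-1)^{r-1+l}\,w^r\,U_{a_1+n-l}\cdots U_{a_r+n-l}.
\]
The formula in the arXiv version of~\cite{BHComb} has~$\mu/\lambda$ in place
of $w=-\mu/\lambda$, because the computation there writes~$s_i$ as
$\lambda-\mu U_i$.
\end{remark}

\section{Planar diagrams and Dyck paths}\label{section-dyck}

Read the dots of a diagram~$x$ in the order $1,\ldots,2n$, stepping up when an
arc opens and down when it closes. This is the usual bijection from
non-crossing pairings to Dyck paths, whose inverse joins each down step to the
latest unmatched up step. Let~$h(x)\leq n$ be the height of the first peak.
The first down step is at dot~$h(x)+1$ and is joined to dot~$h(x)$, so~$h(x)$
is the least~$i\geq1$ at which~$x$ has a cup. Consequently
\begin{equation}\label{eq-basis}
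  M_m\text{ has as basis the diagrams }x\text{ with }h(x)\geq m.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{theorem-euler}
and~\ref{theorem-alternating}]
By~\eqref{eq-basis},
\[
  (-1)^{n-1}\chi(W(n))=\sum_{m=0}^n(-1)^m\rk M_m
  =\sum_x\sum_{m=0}^{h(x)}(-1)^m
  =\bigl|\{x: h(x)\text{ even}\}\bigr|=F_n.
\]
The exact sequence of Proposition~\ref{prop-exact} gives both the vanishing of
homology and Theorem~\ref{theorem-alternating}. Since each~$M_m$ is free
over~$R$, that sequence splits over~$R$, starting from its right-hand end.
Thus
\[
  \F_n\oplus\bigoplus_{m\text{ odd}}M_m\cong\bigoplus_{m\text{ even}}M_m
\]
as $R$-modules, and~$\F_n$ is stably free of rank~$F_n$.
\end{proof}

\section{Young tableaux}\label{section-tableaux}

We now make the same count with half diagrams. Cutting the arcs that run from
wall to wall divides a diagram into a left and a right half, each with~$k$
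arcs and~$n-2k$ loose ends for some~$k$. Any two halves with the same~$k$ fit
together in exactly one way. Let~$\lambda$ be the partition with columns of
lengths~$n-k$ and~$k$. The \emph{standard module}~$S_\lambda$ is free over~$R$
on the left halves with~$k$ arcs. Diagrams act by gluing, and the result is
zero if two loose ends become joined~\cite{GrahamLehrer,RidoutStAubin}.

We use one classical fact from representation theory: under the hypotheses of
Theorem~\ref{theorem-SYT}, the algebra~$\tl_n$ is semisimple and its
irreducible modules are the $V_\lambda=S_\lambda$.
See~\cite[Sections~3 and~4]{RidoutStAubin} and~\cite{DotyGiaquinto}. (The
labels agree with those of~\cite{BHComb}. In both cases one column gives the
trivial module and restriction is given by removing a box, and these
properties determine the labelling.)

The right half of a diagram~$x$ carries the same information as the first~$n$
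steps of its Dyck path. List the positions of the up steps among these in a
first column, and those of the down steps in a second. The condition that the
path never goes below the axis says exactly that the result is a standard
Young tableau~$Q$. We may therefore identify right halves having~$k$ arcs with
standard tableaux of shape~$\lambda$. The second column of~$Q$ begins
with~$h(x)+1$, and by our convention this holds even when it is empty. In
particular~$h(x)$ depends only on~$Q$, and we denote it by~$h(Q)$.

\begin{prop}\label{prop-standard}
If~$R$ is Noetherian, then $[\F_n]=\sum_\lambda f_\lambda[S_\lambda]$
in~$G_0(\tl_n)$.
\end{prop}

\begin{proof}
Multiplying a diagram on the left by another either preserves its right half,
or joins some loose ends and so adds arcs to that half. Hence~$M_m$ is
filtered by the number of arcs in the right half; this is the cell filtration
of~\cite{GrahamLehrer}. In the associated graded module, the diagrams with a
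given right half~$Q$ span a summand~$S_{\lambda(Q)}$, where~$\lambda(Q)$ is
the shape of~$Q$. By~\eqref{eq-basis}, the~$Q$ that occur are those with
$h(Q)\geq m$. So Theorem~\ref{theorem-alternating} gives
\[
  [\F_n]=\sum_Q\sum_{m=0}^{h(Q)}(-1)^m[S_{\lambda(Q)}]
  =\sum_{h(Q)\text{ even}}[S_{\lambda(Q)}]
  =\sum_\lambda f_\lambda[S_\lambda].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-SYT}]
A finitely generated module over a semisimple algebra is determined up to
isomorphism by its class in~$G_0$. Apply Proposition~\ref{prop-standard}, with
$S_\lambda=V_\lambda$.
\end{proof}

\end{document}
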